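\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\state}[2]{\medskip{\sc #1.}\quad{\it #2}\par\smallskip}
\newcommand{\pf}{{\sc Proof}\quad}
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\footnotesize Mathematical Analysis/\textit{Analyse math\'ematique}}

\vspace*{1cm}

\noindent{\LARGE\bfseries The Baum--Connes conjecture for\\
$L^p$-completions of reductive adelic groups\par}

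\bigskip

\begin{list}{}{\leftmargin 2cm\rightmargin 1.5cm\labelwidth 2cm}
\item[{\bf Abstract.}] {\small Let $G$ be a connected reductive group over a global field. The decay of matrix coefficients defines algebras $C^*_p(G(\A))$, $2\le p\le\infty$, running from the reduced to the full group $C^*$-algebra. We show that the assembly map into the $K$-theory of $C^*_p(G(\A))$ is an isomorphism throughout an interval $2\le p<p_G$ with $p_G>2$. For $\GL_n$, $n\ge3$, the exact range is $p<2(n-1)/(n-3)$.}

\item{\bf\emph{La conjecture de Baum--Connes pour les compl\'etions $L^p$ des groupes r\'eductifs ad\'eliques}}

\item[{\bf R\'esum\'e.}] {\small\it Pour $G$ r\'eductif connexe sur un corps global, l'application d'assemblage \`a valeurs dans la $K$-th\'eorie de $C^*_p(G(\A))$ est bijective pour $2\le p<p_G$, avec $p_G>2$. Nous d\'eterminons l'intervalle exact pour $\GL_n$.}
\end{list}

\head{Version fran\c{c}aise abr\'eg\'ee}

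Pour $2\le p\le\infty$ et pour chaque place $v$, notons $\Sigma_p$ l'ensemble des repr\'esentations unitaires irr\'eductibles de $G(F_v)$ dont les coefficients sont presque $L^p$ modulo le centre. Ces ensembles d\'efinissent des alg\`ebres $C^*_p(G(F_v))$ et $C^*_p(G(\A))$. On retrouve l'alg\`ebre r\'eduite pour $p=2$ et l'alg\`ebre maximale pour $p=\infty$. On note $c(\tau)$ le carr\'e de la norme de la partie r\'eelle du caract\`ere infinit\'esimal de $\tau$ (de son support cuspidal, aux places finies).

\state{Th\'eor\`eme 1}{Pour $\tau$ temp\'er\'ee, $c(\tau)$ est rationnel, de d\'enominateur born\'e ind\'ependamment de $\tau$ et de $v$.}

Il en r\'esulte que, pour $p$ assez proche de $2$, tous les ensembles $\Sigma_p$ sont \'etoil\'es dans les param\`etres de Langlands.

\state{Th\'eor\`eme 2}{L'application $C^*_p(G(F_v))\to C^*_r(G(F_v))$ est une $KK$-\'equivalence si $\Sigma_p$ est \'etoil\'e, ou si $G=\GL_n$ et $(n-1)(1-2/p)<2$.}

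\state{Th\'eor\`eme 3}{Il existe $p_G>2$ tel que l'application d'assemblage vers $K_*(C^*_p(G(\A)))$ soit bijective pour $2\le p<p_G$.}

\state{Th\'eor\`eme 4}{Pour $G=\GL_n$, elle est bijective si et seulement si $(n-1)(1-2/p)<2$.}

\head{1. Introduction}

Throughout, $F$ is a global field with adele ring $\A$, and $G$ is a connected reductive group over $F$. Baum, Millington and Plymen \cite{BMP} deduced from Lafforgue's work \cite{La} that the assembly map
\[
\mu_r:K_*^{\rm top}(G(\A))\longrightarrow K_*(C^*_r(G(\A)))
\]
is an isomorphism, assuming that the archimedean groups are connected. Chabert, Echterhoff and Oyono-Oyono \cite{CEO}, building on \cite{CEN}, removed that assumption and treated all linear algebraic groups over number fields. Later work has enlarged the class of groups: see \cite{ELN} for local function fields and \cite{MTY} for cocompact lattices. Here we keep the group and enlarge the $C^*$-algebra.

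The reduced algebra sees only representations which are tempered at every place. Even the cuspidal automorphic representations of $\GL_n$ are not known to have this property. Call an irreducible unitary representation of $G(F_v)$ \emph{almost $L^p$} if its $K$-finite matrix coefficients lie in $L^{p+\varepsilon}$ modulo the centre for every $\varepsilon>0$. For $p=\infty$ there is no condition. Let $C^*_p(G(\A))$ be the completion of $C_c(G(\A))$ defined by the representations $\otimes'\pi_v$ in which every $\pi_v$ is almost $L^p$. Then $C^*_2$ is the reduced algebra and $C^*_\infty$ is the full one. The full assembly map induces
\[
\mu_p:K_*^{\rm top}(G(\A))\longrightarrow K_*(C^*_p(G(\A))),
\]
and the theorem of \cite{BMP} concerns the endpoint $p=2$.

We prove that $\mu_p$ is an isomorphism on an interval $[2,p_G)$ with $p_G>2$, for every $F$ and $G$ (Theorem 3). For $\GL_n$ we find the exact range (Theorem 4). It is wide enough to take in the whole cuspidal spectrum.

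Completions of this kind are studied in \cite{BG,SW}. For $K$-amenable groups their $K$-theory is covered by \cite{BEW}. That argument is unavailable once $G$ has a simple factor of absolute rank at least two, because of property (T) at the split places. Lafforgue's theorem on unconditional completions does not apply to $C^*_p$ either. We know of no earlier result on these $K$-groups in higher rank.

We stratify the non-tempered part of the dual by Langlands data and contract each stratum. Related filtrations are used by Higson \cite{Hi} and Solleveld \cite{So1}, and limits in the dual are described by characters in Tadi\'c's paper \cite{T2}. To obtain one exponent $p_G$ for all places and all levels we need a uniform gap between reducibility points and the tempered dual. In positive characteristic this comes from \cite{GHS}. In characteristic zero it rests on the rationality of supercuspidal reducibility points. This is known for generic representations \cite{Sh} and for many groups \cite{So2}; we prove it in general in Lemma 1. The idea of relating these points to integrality at auxiliary primes is due to Dat \cite{Da2}.

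We do not determine the best $p_G$ for a general group. Nor do we prove the conjecture with arbitrary coefficients, which would include the conjecture for $G(F)$.

\head{2. The space $\Sigma_p$}

Fix a place $v$ and put $k=F_v$. In this section and the next, a $k$-group and its group of $k$-points are denoted by the same letter, and complex groups are regarded as real groups. Fix a minimal parabolic subgroup and a maximal compact subgroup $K$ in good position. Induction and Jacquet modules are normalized.

Let $X^*$ be the character lattice of the based root datum of $G$. The Weyl group and the Galois group generate a finite group of automorphisms of $X^*$. Choose, independently of $v$, an invariant integral inner product. At a complex place take two copies of these data. For a Levi subgroup $M$, let $\fa_M^*\subset X^*\otimes\R$ be the real span of its $k$-rational characters. This is the fixed space of a subgroup of our finite group, so \emph{only finitely many subspaces $\fa_M^*$ occur as $v$ and $M$ vary}.

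Each $\nu\in\fa_M^*$ defines a positive character $\chi_\nu$ of $M$. Write $\nu'\le\nu$ if $\nu-\nu'$ is a non-negative combination of positive relative roots. Let $\rho$ be half the sum of these roots, with multiplicities. Its norm is bounded independently of $v$. We use three standard facts; see \cite[Chapters IV and XI]{BW} and \cite{Ca}.

\smallskip

(A) A \emph{standard triple} $(P,\tau,\nu)$ consists of a standard parabolic subgroup with Levi factor $M$, an irreducible unitary tempered representation $\tau$ of $M$, and a strictly $P$-dominant $\nu\in\fa_M^*$. The module $I(P,\tau,\nu)=\Ind_P^G(\tau\otimes\chi_\nu)$ has a unique irreducible quotient $J(P,\tau,\nu)$, which occurs in it once. Every irreducible admissible representation $\pi$ arises from exactly one triple, and we write $\nu(\pi)=\nu$. Every other constituent $\pi'$ of $I(P,\tau,\nu)$ has $\nu(\pi')\le\nu$ and $\nu(\pi')\ne\nu$. Since both vectors are dominant, $\|\nu(\pi')\|<\|\nu\|$.

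\smallskip

(B) Put $\theta=1-2/p$. By the asymptotics of matrix coefficients, the almost $L^p$ representations form the set
\[
\Sigma_p=\{\pi\text{ irreducible unitary}:\ \nu(\pi)\le\theta\rho\}.
\]
This is the only description of $\Sigma_p$ that we shall use. It gives $\|\nu(\pi)\|\le\theta\|\rho\|$ on $\Sigma_p$. The set $\Sigma_2$ is the reduced dual and $\Sigma_\infty$ is the unitary dual.

\smallskip

(C) Define $\lambda(\pi)\in X^*\otimes\R$, up to the Weyl group, as follows. At an infinite place it is the real part of the infinitesimal character. At a finite place it is the vector $\lambda$ for which the cuspidal support is $\sigma\otimes\chi_\lambda$ with $\sigma$ unitary. Put $c(\pi)=\|\lambda(\pi)\|^2$. In a standard triple $\lambda(\tau)$ is orthogonal to $\fa_M^*$, since the central character of $\tau$ is unitary. Hence
\begin{equation}\label{pyth}
c(\pi')=c(\tau)+\|\nu\|^2\qquad\text{for every constituent $\pi'$ of }I(P,\tau,\nu).
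\end{equation}

\state{Lemma 1}{Let $k$ be a finite extension of $\Q_\ell$ with residue field of order $q=\ell^f$. Let $L$ be semisimple over $k$, let $P=MU$ be a maximal proper parabolic subgroup, and let $\beta$ generate the cocharacter group of the split centre of $M$. Suppose that $\sigma$ is a unitary supercuspidal representation of $M$, that $\lambda\in\fa_M^*$, and that Harish-Chandra's $\mu$-function has a pole at $\sigma\otimes\chi_\lambda$. Then $2f\langle\lambda,\beta\rangle\in\Z$.}

\pf Let $\varpi$ be a uniformizer, and choose the sign of $\beta$ so that $z=\beta(\varpi)$ contracts $U$. Since there is a pole, Silberger's formula \cite[Theorem 1.6]{Si1} lets us label the unramified twists of $\sigma$ as $\sigma_x$, $x\in\C^\times$, with the following properties. The unitary twists are those with $|x|=1$. The Weyl group of $M$ in $L$ has order two and exchanges $\sigma_x$ with $\sigma_{1/x}$. The Plancherel density is
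\[
m(x)=C\,\frac{(1-x^2)(1-x^{-2})}{(1-ax)(1-a/x)(1+bx)(1+b/x)},
\]
where $C>0$, $0<a<1$ and $0<b\le1$.

The Weyl group inverts $z$. So, after exchanging $x$ and $1/x$ if necessary, $z$ acts on $\sigma_x$ by $\pm x^u$, with a fixed sign and an integer $u\ge1$. Since $\chi_\lambda(z)=q^{-\langle\lambda,\beta\rangle}$, it is enough to show that $a^{2u}$ and $b^{2u}$ are integral powers of $\ell$.

The Bernstein component of $\sigma$ contains a discrete series representation $\delta_a$ with Jacquet module $\sigma_a$. If $b<1$ it contains another, $\delta_b$, with Jacquet module $\sigma_{-b}$. There are no others \cite{Ca,Si1}. Let $D_a,D_b$ be the formal degrees, with $D_b=0$ if $b=1$. For $h$ in this component of the Hecke algebra, the Plancherel formula \cite{Wa} reads
\begin{equation}\label{planch}
h(1)=\oint_{|x|=1}\tr(\Ind\sigma_x)(h)\,m(x)\frac{dx}{2\pi ix}+D_a\tr\delta_a(h)+D_b\tr\delta_b(h).
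\end{equation}
We normalize Haar measure so that compact open subgroups have rational volume.

\smallskip
\emph{Step 1. The numbers $D_a$, $D_b$ and $m_0=\oint m(x)\,dx/2\pi ix$ are rational.}
Schneider and Stuhler \cite[III.4]{SS} attach to a discrete series representation $\delta$ an Euler--Poincar\'e function $f_\delta$. It is an alternating sum of characters of compact open subgroups, each divided by the volume of the subgroup. It is a pseudo-coefficient of $\delta$, and for irreducible $\pi$ it satisfies
\[
\tr\pi(f_\delta)=\sum_i(-1)^i\dim{\rm Ext}^i(\delta,\pi).
\]
The formal degree of $\delta$ is therefore the rational number $f_\delta(1)$.

Choose a compact open subgroup $K'$ with an Iwahori factorization, so small that $\sigma^{K'\cap M}\ne0$. Let $\epsilon$ be the projection of its idempotent $e_{K'}$ to our Bernstein component. The group $K_0$ of the Hecke algebra is generated by classes coming from compact open subgroups \cite{BL}; for the rational statement see \cite{Da1}. The trace $h\mapsto h(1)$ is rational on those classes, so $\epsilon(1)\in\Q$. Putting $h=\epsilon$ in \eqref{planch} gives $m_0\in\Q$.

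\smallskip
\emph{Step 2. The numbers $a^2$ and $b^2$ are rational.}
Put $h_n=\epsilon*z^n*e_{K'}$. As $\epsilon$ has compact support, $h_n(1)=0$ for large $n$. Let $\pi$ be an admissible representation in our component, with Jacquet module $\pi_U$, and let $\Delta_P$ be the modulus character. By Jacquet's lemma \cite[\S4]{Ca},
\[
\tr\pi(h_n)=\Delta_P(z)^{n/2}\,\tr\bigl(z^n\mid\pi_U^{K'\cap M}\bigr)\qquad(n\ge1).
\]
The Jacquet module of $\Ind\sigma_x$ has constituents $\sigma_x$ and $\sigma_{1/x}$. Let $R_a,R_b$ be the residues of $m(x)/x$ at $a$ and $-b$; if $b=1$ then $R_b=0$. The function $m$ is regular at $0$ and invariant under $x\mapsto1/x$. So \eqref{planch} and the residue theorem give, for all large even $n$,
\[
(D_a+2R_a)\,a^{un}+(D_b+2R_b)\,b^{un}=0.
\]
Hence $R_a+R_b$ is rational, and if $a\ne b$ then $R_a$ and $R_b$ are both rational. Also $m(0)=m_0-R_a-R_b$ is rational. Direct calculation gives $m(0)=C/(ab)$ and
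\[
\frac{R_a}{m(0)}=-\frac{b(1-a^2)}{(1+ab)(a+b)},\qquad
\frac{R_b}{m(0)}=-\frac{a(1-b^2)}{(1+ab)(a+b)}.
\]
The sum of these is $-(1-ab)/(1+ab)$ and their difference is $(a-b)/(a+b)$. Thus $ab$ and $a/b$ are rational, and so are $a^2$ and $b^2$.

\smallskip
\emph{Step 3. The numbers $a^{2u}$ and $b^{2u}$ are units at every prime $\ell'\ne\ell$.}
By \cite{BH} and Selberg's lemma, $L$ has a torsion-free cocompact lattice $\Gamma$. No element of $\Gamma\setminus\{1\}$ lies in a compact subgroup. So the trace of $f_{\delta_a}$ on $C^\infty(\Gamma\backslash L)$ is ${\rm vol}(\Gamma\backslash L)\,D_a$, which is not zero. Some irreducible summand $\pi$ therefore has ${\rm Ext}^*(\delta_a,\pi)\ne0$, and its cuspidal support is $\sigma_a$.

Identify $\C$ with $\overline\Q_{\ell'}$. Then $\pi$ is integral, since the functions with values in $\overline\Z_{\ell'}$ form an invariant lattice. Dat, Helm, Kurinczuk and Moss proved that an irreducible $\overline\Q_{\ell'}$-representation is integral if and only if its supercuspidal support is integral \cite[\S1]{DHKM}. Hence the scalar $\pm a^u$ by which $z$ acts on $\sigma_a$ is an $\ell'$-adic unit. The same argument applies to $b$ if $b<1$.

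A positive rational number which is a unit at every prime other than $\ell$ is a power of $\ell$.
\done

\state{Theorem 1}{There is a positive integer $N$, depending only on $F$ and $G$, such that $Nc(\tau)\in\Z$ for every place $v$ and every irreducible tempered representation $\tau$ of a Levi subgroup of $G(F_v)$.}

\pf A tempered representation is a summand of one induced from the discrete series. So we may assume that $\tau$ is a unitary discrete series representation of a Levi subgroup $L$. We show that $\lambda=\lambda(\tau)$ lies in $X^*\otimes\Q$ and has bounded denominator.

At an infinite place, $\lambda$ is the Harish-Chandra parameter on the compact part of an elliptic Cartan subgroup. It lies in $\frac12X^*$.

At a finite place, let $\sigma\otimes\chi_\lambda$ be the cuspidal support, on a Levi subgroup $M\subset L$. Suppose first that $F$ is a number field. The $\mu$-function is a product of rank-one factors, one for each reduced root $\alpha$ of the split centre of $M$ in $L$. The factor for $\alpha$ is the $\mu$-function of a Levi subgroup $M_\alpha$ in which $M$ is maximal. Since $\tau$ is square-integrable, the roots whose factors have a pole at $\sigma\otimes\chi_\lambda$ span the orthogonal complement of $\fa_L^*$ in $\fa_M^*$; see \cite{Si2} and \cite[\S8]{He}.

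Each factor is defined by integrals over unipotent subgroups. Up to a constant it is therefore unchanged when we pass to the derived group of $M_\alpha$ and to a constituent of the restriction of $\sigma$. Lemma 1 gives $2f\langle\lambda,\beta_\alpha\rangle\in\Z$ for the roots in question. Here $\beta_\alpha$ is a primitive cocharacter orthogonal to $\fa_{M_\alpha}^*$ in the split centre of $M$, and $f\le[F:\Q]$. These equations and the condition $\lambda\perp\fa_L^*$ determine $\lambda$. Only finitely many coefficient matrices occur, so the denominator of $\lambda$ is bounded.

Now let $F$ be a function field. After a unitary unramified twist we may assume that $\tau$ has a central character of finite order. Genestier and Lafforgue \cite{GL} attach semisimple parameters to irreducible representations, compatibly with parabolic induction and central characters. Gan, Harris and Sawin \cite{GHS} proved that the parameter of a tempered representation is the semisimplification of a tempered $L$-parameter.

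Let $q$ be the order of the residue field. The hyperbolic part of Frobenius in the parameter of $\tau$ is then conjugate to $h(q^{1/2})$, where $h\in X^*$ is viewed as a cocharacter of the dual torus. This parameter also comes from that of $\sigma\otimes\chi_\lambda$. Comparing absolute values of central characters, we see that $\pm\lambda$ is the orthogonal projection to $\fa_M^*$ of a Weyl conjugate of $h/2$. Only finitely many projections occur, and they are rational.
\done

Call $\Sigma_p$ \emph{star-shaped} if, whenever it contains $J(P,\tau,\nu)$, it contains $J(P,\tau,t\nu)$ for all $0<t\le1$.

\state{Lemma 2}{If $N\theta^2\|\rho\|^2<1$, then $\Sigma_p$ is star-shaped.}

\pf Let $J(P,\tau,\nu)\in\Sigma_p$ and $0<t\le1$. If $I(P,\tau,t\nu)$ had a second constituent $J(P',\tau',\nu')$, then (A) and \eqref{pyth} would give
\[
0<t^2\|\nu\|^2-\|\nu'\|^2=c(\tau')-c(\tau)<1/N.
\]
This contradicts Theorem 1, so all these modules are irreducible.

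The representation at $t=1$ is Hermitian. Hence a Weyl element carries $(P,\tau,\nu)$ to $(\overline P,\tau,-\nu)$, where $\overline P$ is opposite to $P$. The same element works for $t\nu$. The corresponding convergent intertwining integral defines a non-zero invariant sesquilinear form on $I(P,\tau,t\nu)$. On each $K$-isotypic subspace this form depends continuously on $t$. It is non-degenerate by irreducibility. By Schur's lemma we can multiply it by a continuous scalar function of $t$ to make it Hermitian.

Its signature on each isotypic subspace is then constant, and it is definite at $t=1$. So $I(P,\tau,t\nu)$ is unitarizable. Finally $t\nu\le\nu\le\theta\rho$.
\done

\head{3. K-theory}

Let $\mathcal H$ be the Hecke algebra of $G$. There is an increasing sequence of projections $e$, each given by a finite set of $K$-types, which exhausts the $K$-types and satisfies
\begin{equation}\label{sat}
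eI(P,\tau,\nu)\ne0\quad\Longrightarrow\quad eJ(P,\tau,\nu)\ne0.
\end{equation}
At a finite place, use small congruence subgroups whose fixed vectors cut out unions of Bernstein components \cite{Be}. At an infinite place, take all $K$-types of Vogan norm at most a given bound; the Langlands quotient contains the lowest $K$-types of the standard module \cite{V1}.

Fix such an $e$. For $\pi=J(P,\tau,\nu)$ with $e\pi\ne0$, put
\[
d(\pi)=c(\tau),\qquad r(\pi)=\dim eI(P,\tau,\nu).
\]
By Harish-Chandra's finiteness theorem, only finitely many discrete series representations $\delta$ of Levi subgroups, up to unitary unramified twist, satisfy $e\Ind\delta\ne0$; see \cite{Wa} for finite places. At an infinite place, an unramified character means one trivial on compact subgroups. Thus $d$ and $r$ take finitely many values. Neither changes when $\nu$ is multiplied by $t>0$.

Call a sequence of irreducible representations \emph{bounded} if the place is finite, or if their infinitesimal characters are bounded. A convergent sequence in the unitary dual is bounded.

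The unitary representations with $e\pi\ne0$ form an open set, which is the spectrum of $eC^*(G)e$. Suppose that representations $e\pi_i$ of constant dimension converge pointwise, in suitable orthonormal bases, to a representation $\varrho$ of this algebra. Then the limits of $\pi_i$ in that open set correspond exactly to the irreducible summands of $\varrho$.

\state{Lemma 3}{Let $\pi_i=J(P_i,\tau_i,\nu_i)$ be a bounded sequence in $\Sigma_p$ with $e\pi_i\ne0$. After passing to a subsequence, $d(\pi_i)=d$ and $r(\pi_i)=r$ are constant, $\nu_i\to\nu$, and $e\pi_i\to\varrho$. Moreover there are standard modules $I_j=I(P',\tau'_j,\nu)$, $1\le j\le l$, such that
\begin{itemize}
\item[\rm(i)] $c(\tau_j')=d$, $eI_j\ne0$ and $\sum_j\dim eI_j=r$;
\item[\rm(ii)] $\varrho$ has the same composition factors as a non-zero quotient of $\bigoplus_j eI_j$;
\item[\rm(iii)] if $l=1$, then $J(P',\tau'_1,\nu)$ is unitary and is a limit of $\pi_i$.
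\end{itemize}
The same pairs $(P',\tau'_j)$ serve for any sequence $J(P_i,\tau_i,t_i\nu_i)$ in $\Sigma_p$ with $t_i\to t>0$.}

\pf We pass to subsequences freely. We may suppose that $P_i=P$ has Levi factor $M$, and that $\tau_i$ is a summand of $\Ind_Q^M(\delta\otimes\chi_i)$. Here $Q$ and $\delta$ are fixed, and the unitary unramified characters $\chi_i$ converge to $\chi$.

Realize these induced representations on one space, by restriction to $K\cap M$. By a diagonal argument, the orthogonal projections onto the $\tau_i$ converge on each isotypic subspace. Their limit commutes with $\Ind_Q^M(\delta\otimes\chi)$. Its range $\tau$ is a finite sum of irreducible tempered representations, all with $c=d$. The finite-dimensional $e\mathcal He$-modules $eI(P,\tau_i,\nu_i)$ now converge to $e\Ind_P^G(\tau\otimes\chi_\nu)$.

Let $P'\supset P$ be the standard parabolic subgroup for which $\nu$ is strictly dominant. Induce $\tau$ to its Levi factor and decompose the result into irreducibles $\tau_j'$. Induction in stages gives
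\[
\Ind_P^G(\tau\otimes\chi_\nu)=\bigoplus_jI(P',\tau_j',\nu).
\]
Discarding the summands killed by $e$ gives (i). The construction also gives the last assertion of the lemma.

We may assume that the kernels of $eI(P,\tau_i,\nu_i)\to e\pi_i$ converge in a Grassmannian. Their limit is a proper submodule $V$ of $\bigoplus eI_j$. The quotient by $V$ has the same character as $\varrho$, since both characters are the limit of those of $e\pi_i$. This proves (ii).

If $l=1$, the $G$-submodule generated by $V$ has $e$-part $V$. It is therefore proper, and lies in the unique maximal submodule of $I_1$. So $eJ(P',\tau_1',\nu)$, which is non-zero by \eqref{sat}, is a quotient of $eI_1/V$. It occurs in $\varrho$, which proves (iii).
\done

By (ii) and (A), every limit $\pi$ with $e\pi\ne0$ satisfies $\nu(\pi)\le\nu$. In particular $\Sigma_p$ is closed. Let $C^*_p(G)$ be the quotient of $C^*(G)$ with spectrum $\Sigma_p$. A \emph{stratum} is a set of the form
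\[
X=\{\pi\in\Sigma_p:\ e\pi\ne0,\ \nu(\pi)\ne0,\ d(\pi)=d,\ r(\pi)=r\}.
\]

\state{Lemma 4}{The ideal of $C^*_p(G)$ whose spectrum is the union of the strata has a finite composition series with the strata as the spectra of its subquotients. These subquotients have continuous trace. A bounded sequence in a stratum $X$, prepared as in Lemma 3, converges in $X$ if and only if $l=1$ and $\nu\ne0$. Its limit in $X$ is then $J(P',\tau_1',\nu)$.}

\pf Let $\pi$, with $e\pi\neq0$, be a limit of a sequence as in Lemma 3. It is a constituent of some $I_j$, so \eqref{pyth} gives
\[
d(\pi)+\|\nu(\pi)\|^2=d+\|\nu\|^2.
\]
By (A), either $d(\pi)>d$, or $\pi$ is the Langlands quotient of $I_j$. In the second case $d(\pi)=d$ and $r(\pi)\le r$, with equality exactly when $l=1$. Thus the pair $(d,-r)$ can only increase, in the lexicographic order, on passing to a limit. This gives the composition series. With Lemma 3(iii) it gives the description of convergence, and shows that $X$ is Hausdorff.

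It remains to check Fell's condition at $\pi\in X$ \cite[4.5]{Di}. Choose a positive contraction $y\in eC^*(G)e$ which is a rank-one projection in $\pi$ and is zero in the other unitary constituents of the standard module of $\pi$. If $\pi_i\to\pi$ in $X$, then $\pi$ occurs exactly once in each subsequential limit $\varrho$, and $\varrho(y)$ is a rank-one projection. Consequently, for all $\pi'\in X$ near $\pi$, the operator $\pi'(y)$ has one eigenvalue above $2/3$ and all others below $1/3$.

So some continuous function of $y$ is a rank-one projection at all these points. Use it to compress a positive element of the subquotient which equals $\pi(y)$ at $\pi$, and then normalize by functional calculus. This gives Fell's condition.
\done

We also need the unitary dual of $\GL_n(k)$. For this group, representations induced from the unitary discrete series are irreducible. An irreducible representation is therefore given by a multiset $\fm$ of pairs $(\delta,s)$, where $\delta$ is a unitary discrete series representation of some $\GL_{n_\delta}(k)$, $s\in\R$, and $\sum n_\delta=n$. The vector $\nu$ lists the numbers $s$ in decreasing order, each repeated $n_\delta$ times, and
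\[
\rho=\bigl(\tfrac{n-1}2,\tfrac{n-3}2,\dots,\tfrac{1-n}2\bigr).
\]
Put $[\delta,j]=\{(\delta,\frac{j-1}2),(\delta,\frac{j-3}2),\dots,(\delta,\frac{1-j}2)\}$. For $0<\alpha<1/2$, let $[\delta,j,\alpha]$ be the sum of the two translates of $[\delta,j]$ by $\alpha$ and $-\alpha$. The theorem of Tadi\'c and Vogan \cite{T1,V2,T3} says that the unitary multisets are exactly the sums of blocks $[\delta,j]$ and $[\delta,j,\alpha]$. The corresponding representation is irreducibly induced from those of its blocks.

\state{Theorem 2}{The quotient map $C^*_p(G)\to C^*_r(G)$ is a $KK$-equivalence in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\Sigma_p$ is star-shaped;
\item[\rm(b)] $G=\GL_n(k)$ and $(n-1)\theta<2$.
\end{itemize}}

\pf The algebras are separable and of type I. By the universal coefficient theorem, it is enough to prove that the kernel has zero $K$-theory. As $e$ increases, the ideals in Lemma 4 have dense union in the kernel. So it is enough to prove $K_*(B)=0$ for the subquotient $B$ attached to a stratum $X$.

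Suppose that there is a proper continuous map
\[
H:X\times(0,1]\longrightarrow X,\qquad H(\pi,1)=\pi.
\]
The identity of $B$ then factors through the pull-back $H^*B$. This algebra has continuous trace, and its Dixmier--Douady class is pulled back from $X$ along the projection. It is therefore stably isomorphic to $C_0(0,1]\otimes B$, and so $K_*(B)=0$. We construct $H$ in each case.

\smallskip
(a) Put $H(J(P,\tau,\nu),t)=J(P,\tau,t\nu)$. This lies in $X$ by \eqref{sat}. Lemma 4 and the last assertion of Lemma 3 show that $H$ is continuous.

Suppose that $H(\pi_i,t_i)$ converges in $X$. Then $\pi_i$ is bounded, and $t_i\nu(\pi_i)$ has a non-zero limit. So along a subsequence $t_i\to t>0$, and $\nu(\pi_i)$ has a non-zero limit. The integer $l$ is the same for $\pi_i$ as for $H(\pi_i,t_i)$, so it is $1$. By Lemma 4, a subsequence of $\pi_i$ converges in $X$. Thus $H$ is proper.

\smallskip
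(b) For $\GL_n$ we always have $l=1$. By Lemma 4, convergence in $X$ is convergence of multisets. The invariants $d$ and $r$ depend only on the representations $\delta$ in the multiset, and not on the numbers $s$.

On $\Sigma_p$ we have $|s|\le\theta(n-1)/2<1$, so only blocks with $j\le2$ occur. Write $\fm=\fm'+\fm''$, where $\fm''$ is the sum of the blocks
\[
[\delta,2,\alpha]=\{(\delta,\pm\tfrac12\pm\alpha)\}.
\]
This decomposition is unique, because $\fm''$ is determined by the pairs with $s>1/2$. All pairs in $\fm'$ have $|s|\le1/2$.

For $1/2\le t\le1$, define $H(\fm,t)$ by keeping $\fm'$ and replacing each $\alpha$ in $\fm''$ by $(2t-1)\alpha$. At $t=1/2$ such a block has become two copies of $[\delta,2]$. For $0<t\le1/2$, multiply all the numbers $s$ in $H(\fm,1/2)$ by $2t$.

Every multiset obtained is unitary by the classification, and none is tempered. The first stage moves pairs of coordinates of $\nu$ towards their mean, and the second scales $\nu$ down. Both lower $\nu$ in the dominance order, so $H$ takes values in $X$.

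To check continuity, take a convergent sequence in $X$ and pass to a subsequence along which every block converges. A block $[\delta_i,2,\alpha_i]$ cannot have $\alpha_i\to1/2$, by the bound on $s$. If $\alpha_i\to0$, its limit belongs to $\fm'$, and its displacement in the first stage tends to zero. Limits of the other blocks have $|s|\le1/2$. Hence $H$ is continuous.

Finally, suppose that $H(\fm_i,t_i)$ converges in $X$. The map $H$ does not change the $\delta$'s, and the numbers $s$ are bounded. So along a subsequence $\fm_i\to\fm$ and $t_i\to t$. As the limit of $H(\fm_i,t_i)$ is not tempered, $t>0$ and $\fm$ is not tempered. Hence $\fm\in X$, and $H$ is proper.
\done

\head{4. Reductive adelic groups}

We return to the global notation and write $G_v=G(F_v)$. For finite $v$, let $e_v$ be the idempotent of the compact open subgroup $K_v$ used in forming the restricted product $G(\A)$. The functions $f\otimes\bigotimes_{v\notin S}e_v$ are dense in $L^1(G(\A))$, where $S$ runs over finite sets of places containing the infinite ones and $f\in C_c(\prod_{v\in S}G_v)$. Each $e_v$ is non-zero in some tempered representation. Computing norms on these functions gives
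\begin{equation}\label{lim}
C^*_p(G(\A))=\varinjlim_S\ \bigotimes_{v\in S}C^*_p(G_v),
\end{equation}
where the connecting maps are given by tensoring with the $e_v$. The local algebras are of type I, so the tensor products are unambiguous. For $p=2$ the same calculation identifies \eqref{lim} with $C^*_r(G(\A))$.

Let $\Lambda_p:C^*_p(G(\A))\to C^*_r(G(\A))$ be the quotient map. We have $\mu_r=(\Lambda_p)_*\circ\mu_p$, and $\mu_r$ is bijective, by \cite{BMP} for function fields and \cite{CEO} for number fields. So $\mu_p$ is always split injective, and it is bijective exactly when $(\Lambda_p)_*$ is injective.

\state{Theorem 3}{For every connected reductive group $G$ over a global field $F$ there is a number $p_G>2$ such that, for $2\le p<p_G$, the assembly map
\[
\mu_p:K_*^{\rm top}(G(\A))\longrightarrow K_*(C^*_p(G(\A)))
\]
is an isomorphism.}

\pf The integer $N$ of Theorem 1 does not depend on $v$, and $\|\rho\|$ is bounded independently of $v$. So we can choose $p_G>2$ such that
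\[
N(1-2/p)^2\|\rho\|^2<1
\]
at every place whenever $2\le p<p_G$. By Lemma 2 and Theorem 2(a), each map $C^*_p(G_v)\to C^*_r(G_v)$ is a $KK$-equivalence. So is every finite tensor product of these maps. By \eqref{lim} and the continuity of $K$-theory, $(\Lambda_p)_*$ is an isomorphism.
\done

\state{Theorem 4}{Let $G=\GL_n$ over any global field, and let $2\le p\le\infty$. Then $\mu_p$ is an isomorphism if and only if $(n-1)(1-2/p)<2$. Explicitly, it is an isomorphism for every $p$ if $n\le2$, exactly for $p<\infty$ if $n=3$, and exactly for
\[
p<\frac{2(n-1)}{n-3}\qquad\text{if }n\ge4.
\]}

\pf If $(n-1)\theta<2$, argue as for Theorem 3, using Theorem 2(b).

Suppose that $(n-1)\theta\ge2$, so that $n\ge3$. Fix a finite place $w$. Choose unitary characters $\eta_1,\dots,\eta_{n-3}$ of $F_w^\times$ whose restrictions to the units are non-trivial and distinct. Let $T$ be the set of representations of $G_w$ with multisets
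\[
[\chi_0,3]+[\chi_1\eta_1,1]+\dots+[\chi_{n-3}\eta_{n-3},1],
\]
where the $\chi_i$ are unitary and unramified. These have $\nu=(1,0,\dots,0,-1)$. The inequality $\nu\le\theta\rho$ says that $1\le\theta j(n-j)/2$ for $1\le j<n$, and this holds. So $T\subset\Sigma_p$.

The members of $T$ are irreducibly induced from unitary characters of $\GL_3\times\GL_1^{n-3}$. They form a continuous family over a compact torus, so $T$ is closed. By the classification, every other unitary representation in the same Bernstein component has $|s|\le1/2$ throughout its multiset. That condition is closed, since $\nu$ can only decrease in a limit. So $T$ is also open.

Thus $T$ is the spectrum of a direct summand of $C^*_p(G_w)$, and this summand maps to zero in $C^*_r(G_w)$. Let $y_w$ be the $K$-theory class of the component, in this summand, of the idempotent of a small compact open subgroup. It has positive rank in the representations of $T$, so it has infinite order.

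At each other finite place, $y_v=[e_v]$ has infinite order, as it has positive rank in a tempered representation. At an infinite place, $K_*(C^*_r(G_v))$ contains an element of infinite order \cite{MP}. The local assembly map is surjective \cite{CEN} and factors through $K_*(C^*_p(G_v))$. So this element lifts to a class $y_v\in K_*(C^*_p(G_v))$ of infinite order.

By the K\"unneth theorem, $\bigotimes_{v\in S}y_v$ has infinite order for every finite $S$ containing $w$ and the infinite places. These classes are compatible in \eqref{lim}. They define a non-zero element of $K_*(C^*_p(G(\A)))$ which is killed by $(\Lambda_p)_*$. Hence $\mu_p$ is not surjective.
\done

The range in Theorem 4 contains the cuspidal spectrum. The local components of a unitary cuspidal automorphic representation of $\GL_n(\A)$ are generic and unitary, so they have $|s|<1/2$ \cite{JS}. The sum of the first $j$ coordinates of $\nu$ is then at most
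\[
\tfrac12\min(j,n-j)\le j(n-j)/n,
\]
which means that $\nu\le(2/n)\rho$. For $n\ge3$, every such representation therefore factors through $C^*_p(\GL_n(\A))$ with $p=2n/(n-2)$. The Baum--Connes conjecture holds for this algebra, with no appeal to the Ramanujan conjecture.

\end{document}
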